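\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm_intro}{Theorem}
\newtheorem{cor_intro}[thm_intro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lf}{\mathrm{lf}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Products of two manifolds with boundary]{The simplicial volume of products of two manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
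We prove that the product of two compact surfaces with non-empty boundary has zero relative simplicial volume. More generally, if $\partial M$ is $\pi_1$-injective and $\partial N$ is amenable, then $\|M\times N,\partial(M\times N)\|$ agrees with $\|\partial M\|\cdot\|N,\partial N\|$ up to dimensional constants. This answers the two-factor question recorded by L\"oh, Moraschini and Raptis. We also show that the relative simplicial volume of Borel--Serre compactifications vanishes in $\Q$-rank two.
\end{abstract}
\maketitle

Throughout the paper, manifolds are oriented and triangulable. The behaviour of the relative simplicial volume of a product is well understood in the following two situations (see~\cite{Gro82} and~\cite[Propositions 3.19 and 3.20]{LMR22}).

\begin{thm_intro}\label{known:thm}
Let $M,N,P$ be compact connected manifolds.
\begin{enumerate}
\item If $M$ is closed, then $\|M\times N,\partial(M\times N)\|$ and $\|M\|\cdot\|N,\partial N\|$ agree up to multiplicative constants depending only on the dimensions.
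\item If $M$, $N$ and $P$ have non-empty boundary, then the relative simplicial volume of $M\times N\times P$ is zero.
\end{enumerate}
\end{thm_intro}

This leaves out the products of exactly two manifolds with non-empty boundary. Whether their relative simplicial volume vanishes is stated as an open question, for connected boundaries, after~\cite[Proposition 3.20]{LMR22}. The basic test case is the square of the one-holed torus.

We call a boundary \emph{amenable} (resp.~\emph{$\pi_1$-injective}) if each of its components has amenable fundamental group (resp.~is $\pi_1$-injective). Following L\"oh~\cite{Loe08}, a closed manifold is \emph{$\ell^1$-invisible} if its fundamental cycles bound $\ell^1$-chains. Our main result is the following:

\begin{thm_intro}\label{main:thm}
Let $M$ and $N$ be compact connected manifolds with non-empty boundary, of dimensions $m,n\geq 2$, and set $d=m+n$.
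\begin{enumerate}
\item If $\|\partial M\|=0$ and $\partial N$ is $\ell^1$-invisible, then
$$\|M\times N,\partial(M\times N)\|=0\ .$$
\item If $\partial M$ is $\pi_1$-injective and $\partial N$ is amenable, then
$$
\frac{\|\partial M\|\cdot\|N,\partial N\|}{d+1}\leq \|M\times N,\partial(M\times N)\|\leq 3d\binom{d-1}{n}\|\partial M\|\cdot\|N,\partial N\|\ .
$$
\end{enumerate}
\end{thm_intro}

Part (1) covers all products of two surfaces with boundary, and all products of two compact cores of cusped hyperbolic manifolds. Part (2) shows that the question has a negative answer in general: take for $M$ a hyperbolic $3$-manifold with connected geodesic boundary, and for $N$ the one-holed torus. Notice that, in contrast with Theorem~\ref{known:thm}(1), the simplicial volume of the pair $(M,\partial M)$ plays no role in the estimate.

The upper bounds come from a statement that is not specific to products. The simplicial volume of a manifold always bounds that of its boundary (see~\cite{BFP15} for sharp estimates in dimension three). We prove the reverse inequality when the boundary carries the fundamental group.

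\begin{thm_intro}\label{surj:thm}
Let $W$ be a compact connected $n$-manifold, $n\geq 2$. Suppose that $\partial W$ has a component $A$ such that $\pi_1(A)\to\pi_1(W)$ is surjective. Then
$$
\frac{\|\partial W\|}{n+1}\ \leq\ \|W,\partial W\|\ \leq\ 3n\,\|\partial W\|\ .
$$
\end{thm_intro}

Let $\|\cdot\|_\lf$ denote the locally finite simplicial volume of open manifolds, and let $\calM_{0,5}$ be the moduli space of five ordered points on the Riemann sphere.

\begin{cor_intro}\label{app:cor}
Let $W$ be as in Theorem~\ref{surj:thm}, and suppose that $\|\mathrm{int}\,W\|_\lf<\infty$. Then $\|W,\partial W\|=0$. This applies in particular when
\begin{enumerate}
\item $W$ is the Borel--Serre compactification of an arithmetic locally symmetric manifold of non-compact type and of $\Q$-rank at least two;
\item $W$ is a compact core of $\calM_{0,5}$.
\end{enumerate}
\end{cor_intro}

In $\Q$-rank at least three the vanishing is due to L\"oh and Sauer~\cite{LS09}, so the new case in (1) is $\Q$-rank two. The relative simplicial volume of a manifold with amenable boundary equals the locally finite simplicial volume of its interior~\cite{BBF14, KK15}. On the other hand, the recent preprint~\cite{Mod26} proves that $12\leq\|\calM_{0,5}\|_\lf<\infty$. Together with (2), this gives a $4$-manifold for which the two invariants are finite and only one of them vanishes.

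The proof of Theorem~\ref{surj:thm} is based on averaging cochains over the kernel of $\pi_1(A)\to\pi_1(W)$. For amenable kernels this technique goes back to Gromov~\cite{Gro82} and Ivanov~\cite{Iva87}. The kernels that we meet are usually not amenable, so we use idempotent means instead of invariant ones. The underlying fact is that epimorphisms induce injections in bounded cohomology. It is due to Bouarich~\cite{Bou95} in degree two, and it was recently established in all degrees in~\cite{Joh26}. Since we need it at the level of cochains and with explicit norms, we prove it in Section~\ref{diffusion:sec}; no novelty is claimed for that section. The lower bound in Theorem~\ref{main:thm} is obtained from a cocycle supported at medians in a tree, in the spirit of the constructions for graphs of groups in~\cite{BBF14}.

\section{Preliminaries}\label{preliminary:sec}

\subsection*{Simplicial volume and duality}
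All chains and cochains have real coefficients. Chains are endowed with the $\ell^1$-norm and cochains with the $\ell^\infty$-norm, and $C_b^*(X)$ is the complex of bounded singular cochains of $X$.

Let $W$ be a compact $n$-manifold. A \emph{fundamental cycle} of $W$ is a chain $c\in C_n(W)$ such that $\partial c\in C_{n-1}(\partial W)$ and $c$ represents $[W,\partial W]$. The simplicial volume $\|W,\partial W\|$ is the infimum of the norms of fundamental cycles, and it is denoted by $\|W\|$ if $W$ is closed. The boundaries of the fundamental cycles of $W$ are exactly the fundamental cycles of $\partial W$. Hence
\begin{equation}\label{easy:eq}
\|\partial W\|\leq (n+1)\,\|W,\partial W\|\ .
\end{equation}
By the Hahn--Banach Theorem, for every fundamental cycle $c$ we have
\begin{equation}\label{dual:eq}
\|W,\partial W\|=\max\left\{\phi(c)\ \middle|\ \phi\in C^n_b(W),\ \delta\phi=0,\ \phi|_{\partial W}=0,\ \|\phi\|_\infty\leq 1\right\}.
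\end{equation}

\subsection*{The Mapping Theorem}
Let $X$ be a connected manifold with universal cover $\wt X$ and fundamental group $\G$. We identify $C^*_b(X)$ with $C_b^*(\wt X)^\G$. If $S$ is a $\G$-set, then $\ell^\infty(S^{*+1})$ is a complex with the usual homogeneous differential. An equivariant map of sets $\beta\colon\wt X\to S$ induces the chain map
$$
\beta^*\colon \ell^\infty(S^{*+1})\to C_b^*(\wt X)\ ,\qquad \beta^*f(\sigma)=f(\beta(x_0),\ldots,\beta(x_n))\ ,
$$
where $x_0,\ldots,x_n$ are the vertices of $\sigma$. We will use the following results of Gromov and Ivanov (see~\cite{Gro82, Iva87} and~\cite[Chapters 4 and 5]{Fri17}).

\begin{thm}\label{mapping:thm}
With the notation above, the following hold.
\begin{enumerate}
\item The augmented complex $0\to\R\to C_b^0(\wt X)\to C_b^1(\wt X)\to\cdots$ has a contracting homotopy of norm at most $1$ in every degree.
\item If all the stabilizers of the action on $S$ are amenable, then $\beta^*$ induces an isometric isomorphism between the cohomology of $\ell^\infty(S^{*+1})^\G$ and $H_b^*(X)$. The same holds for the subcomplex of alternating cochains.
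\end{enumerate}
\end{thm}

\subsection*{Cycles with small boundary}
A closed manifold $V$ is $\ell^1$-invisible if one (hence every) fundamental cycle of $V$ is the boundary of an absolutely summable singular chain in $V$. By~\cite[Theorem 2]{Fri22}, this is the case whenever $V$ has an amenable open cover of multiplicity at most $\dim V$. In particular, an amenable boundary of positive dimension is $\ell^1$-invisible. Moreover, L\"oh~\cite{Loe08} proved that $\|\mathrm{int}\,W\|_\lf$ is finite if and only if $\partial W$ is $\ell^1$-invisible. An $\ell^1$-invisible manifold has zero simplicial volume.

\begin{lemma}\label{small:lemma}
Let $N$ be a compact connected manifold of dimension at least two with $\ell^1$-invisible boundary. There is a constant $L\geq 0$ such that, for every $\varepsilon>0$, some fundamental cycle $c$ of $N$ satisfies
$$\|c\|_1\leq L+\varepsilon\ ,\qquad \|\partial c\|_1\leq\varepsilon\ .$$
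If $\partial N$ is amenable, then one can take $L=\|N,\partial N\|$.
\end{lemma}
\begin{proof}
Fix a fundamental cycle $c_0$, and write $\partial c_0=\partial w$ for an $\ell^1$-chain $w$ in $\partial N$. Let $w_j$ be finite partial sums of $w$ converging to $w$. Then $c_0-w_j$ is a fundamental cycle of norm at most $L=\|c_0\|_1+\|w\|_1$, and its boundary $\partial(w-w_j)$ tends to zero. The last assertion is Gromov's Equivalence Theorem~\cite{Gro82}, proved in this form in~\cite{BBF14}.
\end{proof}

\subsection*{A comparison lemma}
We need the standard comparison between resolutions, with a bound on the norm of the homotopy.

\begin{defn}
A \emph{contracted complex} over a group $\G$ is a complex
$$0\to E^{-1}=\R\to E^0\to E^1\to\cdots$$
of normed spaces with isometric $\G$-actions (trivial on $\R$) and equivariant differentials, together with linear maps $k\colon E^q\to E^{q-1}$ of norm at most $1$ such that $\delta k+k\delta=\id$. The maps $k$ need not be equivariant.
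\end{defn}

For $g\in\G$, the map $k_g=gkg^{-1}$ is again a contraction. Given $g_0,g_1,\ldots\in\G$ and a finite set of indices $I=\{i_0<\cdots<i_p\}$, we set
$$K_I=k_{g_{i_p}}\circ\cdots\circ k_{g_{i_0}}\ ,\qquad K_\emptyset=\id\ .$$
We write $[i,j]$ for $\{i,\ldots,j\}$. Induction on $p$ gives
\begin{equation}\label{K:eq}
K_{[0,p]}\,\delta=\sum_{i=0}^p(-1)^iK_{[0,p]\setminus i}+(-1)^{p+1}\delta\, K_{[0,p]}\ .
\end{equation}
Define
$$
s\colon E^n\to\ell^\infty(\G^{n+1})\ ,\qquad se(g_0,\ldots,g_n)=K_{[0,n]}e\in\R\ .
$$
This map is equivariant, has norm at most $1$ and extends the identity of $\R$. It is a chain map by~\eqref{K:eq} with $p=n+1$, because $K_{[0,n+1]}$ vanishes on $E^n$.

By Theorem~\ref{mapping:thm}(1), the complex $C_b^*(\wt X)$ is contracted, and we denote the corresponding map $s$ by $s_X$. The complex $\ell^\infty(\G^{*+1})$ is contracted by $kf(g_1,\ldots,g_q)=f(1,g_1,\ldots,g_q)$, and in this case $s$ is the identity.

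Let now $S_*$ be a semi-simplicial set with an action of $\G$, and let $\beta\colon S_0\to\G$ be equivariant. As above, labelling the vertices via $\beta$ gives a chain map $\beta^*\colon\ell^\infty(\G^{*+1})\to\ell^\infty(S_*)$.

\begin{lemma}\label{homotopy:lemma}
Let $E^*$ be a contracted complex, and let $t\colon E^*\to\ell^\infty(S_*)$ be an equivariant chain map of norm at most $1$ extending the identity of $\R$. Then there are equivariant maps $H\colon E^n\to\ell^\infty(S_{n-1})$ of norm at most $n$ such that
$$t-\beta^*s=\delta H+H\delta\ .$$
\end{lemma}
\begin{proof}
Given a simplex $\sigma$, let $g_0,g_1,\ldots$ be the labels of its vertices, and let $\sigma_J$ be the face spanned by the vertices with indices in $J$. For $e\in E^n$ we write $e_I=t(K_Ie)$. If $\sigma\in S_{n-1}$, we set
$$
He(\sigma)=\sum_{j=0}^{n-1}(-1)^j\,e_{[0,j]}(\sigma_{[j,n-1]})\ .
$$
This map is equivariant and has norm at most $n$.

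Take now $\sigma\in S_n$. By~\eqref{K:eq} we have
$$
H\delta e(\sigma)=\sum_{i\leq j}(-1)^{i+j}e_{[0,j]\setminus i}(\sigma_{[j,n]})-\sum_{j=0}^n(\delta e_{[0,j]})(\sigma_{[j,n]})\ .
$$
In the last sum, the term with $j=n$ is $\beta^*se(\sigma)$, while the term with $j<n$ equals $\sum_{i\geq j}(-1)^{i+j}e_{[0,j]}(\sigma_{[j,n]\setminus i})$. The summands with $i=j$ telescope to $e_\emptyset(\sigma)=te(\sigma)$. Therefore $H\delta e(\sigma)-te(\sigma)+\beta^*se(\sigma)$ equals
$$
\sum_{i<j}(-1)^{i+j}e_{[0,j]\setminus i}(\sigma_{[j,n]})-\sum_{i>j}(-1)^{i+j}e_{[0,j]}(\sigma_{[j,n]\setminus i})\ .
$$
By the definition of $H$, this is $-\sum_i(-1)^iHe(\sigma_{[0,n]\setminus i})=-\delta He(\sigma)$.
\end{proof}

\section{Diffusion along an epimorphism}\label{diffusion:sec}

Let $p\colon G\to\G$ be a surjective homomorphism. A \emph{mean} on $G$ is a positive functional $\mu$ on $\ell^\infty(G)$ with $\mu(1)=1$, and we write $\mu(f)=\int f(x)\,d\mu(x)$. The convolution of two means is defined by
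$$
(\mu*\nu)(f)=\int\left(\int f(xy)\,d\nu(y)\right)d\mu(x)\ .
$$
Convolution is associative, and for fixed $\nu$ the map $\mu\mapsto\mu*\nu$ is affine and weak$^*$ continuous. For $\gamma\in\G$, let $P_\gamma$ be the set of means giving mass $1$ to $p^{-1}(\gamma)$. This set is non-empty, convex and weak$^*$ compact, and $P_\gamma*P_{\gamma'}\subseteq P_{\gamma\gamma'}$.

\begin{lemma}\label{means:lemma}
There are means $\mu_\gamma\in P_\gamma$, $\gamma\in\G$, such that $\mu_\gamma*\mu_{\gamma'}=\mu_{\gamma\gamma'}$ for all $\gamma,\gamma'\in\G$.
\end{lemma}
\begin{proof}
By compactness and Zorn's Lemma, the semigroup $P_1$ contains a minimal non-empty closed convex left ideal $J$. Take $a\in J$. The continuous affine map $x\mapsto x*a$ sends $J$ into itself, so it has a fixed point by the Markov--Kakutani Theorem. Its fixed points form a closed convex left ideal, which must be the whole of $J$. Thus $x*a=x$ for all $x,a\in J$.

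Fix $e\in J$. Then $e*e=e$, and $e*(\nu*e)=e$ for every $\nu\in P_1$. We claim that the non-empty set $Q_\gamma=e*P_\gamma*e\subseteq P_\gamma$ consists of a single mean. We have just seen that $Q_1=\{e\}$, and clearly $Q_\gamma*Q_{\gamma'}\subseteq Q_{\gamma\gamma'}$. If $x,y\in Q_\gamma$ and $z\in Q_{\gamma^{-1}}$, then $x*z=z*y=e$, so
$$x=x*e=x*z*y=e*y=y\ .$$
It now suffices to let $\mu_\gamma$ be the element of $Q_\gamma$.
\end{proof}

\begin{prop}\label{retraction:prop}
There is a chain map $r\colon\ell^\infty(G^{*+1})^G\to\ell^\infty(\G^{*+1})^\G$ of norm at most $1$ such that $r\circ p^*=\id$.
\end{prop}
\begin{proof}
We use inhomogeneous coordinates, which identify the two complexes isometrically with $\ell^\infty(G^*)$ and $\ell^\infty(\G^*)$. For $u\in\ell^\infty(G^n)$ set
$$
ru(\gamma_1,\ldots,\gamma_n)=\int\cdots\int u(x_1,\ldots,x_n)\,d\mu_{\gamma_n}(x_n)\cdots d\mu_{\gamma_1}(x_1)\ ,
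$$
where $x_n$ is integrated first and $x_1$ last. Then $\|r\|\leq 1$, and $rp^*=\id$ because $\mu_\gamma\in P_\gamma$.

Let us apply $r$ to each summand of $\delta u$. The first and the last summand do not depend on $x_1$ and $x_{n+1}$ respectively, so they yield the first and the last summand of $\delta ru$. Consider the summand $u(x_1,\ldots,x_ix_{i+1},\ldots,x_{n+1})$. The consecutive integrations over $x_{i+1}$ and $x_i$ amount to one integration against $\mu_{\gamma_i}*\mu_{\gamma_{i+1}}=\mu_{\gamma_i\gamma_{i+1}}$, so we obtain $ru(\gamma_1,\ldots,\gamma_i\gamma_{i+1},\ldots,\gamma_{n+1})$. Hence $r\delta=\delta r$.
\end{proof}

\section{Proof of Theorem~\ref{surj:thm}}

The key step is to show that bounded cocycles vanishing on $A$ have primitives of controlled norm.

\begin{prop}\label{primitive:prop}
Let $W$ and $A$ be as in Theorem~\ref{surj:thm}, and let $\phi\in C_b^n(W)$ be a cocycle such that $\phi|_A=0$. Then $\phi=\delta\theta$ for some $\theta\in C_b^{n-1}(W)$ with
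$$\|\theta\|_\infty\leq 3n\,\|\phi\|_\infty\ .$$
\end{prop}
\begin{proof}
We may assume that $\|\phi\|_\infty\leq 1$. Set $\G=\pi_1(W)$ and $G=\pi_1(A)$. Let $p\colon G\to\G$ be the epimorphism induced by the inclusion, and let $j\colon\wt A\to\wt W$ be a $p$-equivariant lift of the inclusion.

Choose an equivariant map of sets $\beta\colon\wt W\to\G$. Since $G$ acts freely on $\wt A$ and $p$ is surjective, we can choose, one orbit at a time, an equivariant map $\beta_A\colon\wt A\to G$ such that $p\circ\beta_A=\beta\circ j$.

Let $f=s_W\phi$. This is a $\G$-invariant cocycle on $\G^{n+1}$ of norm at most $1$. Lemma~\ref{homotopy:lemma}, applied to the identity of $C_b^*(\wt W)$, gives $\eta\in C_b^{n-1}(W)$ such that
\begin{equation}\label{first:eq}
\phi=\beta^*f+\delta\eta\ ,\qquad \|\eta\|_\infty\leq n\ .
\end{equation}
Restricting to $A$ we obtain $\beta_A^*p^*f=-\delta(\eta|_A)$, whence
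$$
s_A\beta_A^*(p^*f)=-\delta\big(s_A(\eta|_A)\big)\ .
$$

We now apply Lemma~\ref{homotopy:lemma} to the self-map $t=s_A\beta_A^*$ of $\ell^\infty(G^{*+1})$, with $S_*=G^{*+1}$ labelled by the identity. We get a $G$-invariant cochain $\eta'$ of norm at most $n$ such that $t(p^*f)-p^*f=\delta\eta'$. Therefore
$$
p^*f=\delta u\ ,\qquad\text{where}\quad u=-s_A(\eta|_A)-\eta'\ .
$$
The cochain $u$ is $G$-invariant and $\|u\|_\infty\leq 2n$. By Proposition~\ref{retraction:prop} we have $f=rp^*f=\delta(ru)$. In view of~\eqref{first:eq}, the cochain $\theta=\beta^*(ru)+\eta$ has the required properties.
\end{proof}

We can now prove Theorem~\ref{surj:thm}. The first inequality is~\eqref{easy:eq}. For the second one, let $c$ be a fundamental cycle of $W$, and let $\phi$ be a cocycle realizing the maximum in~\eqref{dual:eq}. Take $\theta$ as in Proposition~\ref{primitive:prop}. Since $\phi$ vanishes on the whole of $\partial W$, the restriction of $\theta$ to $\partial W$ is a cocycle, of norm at most $3n$. Thus
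$$
\|W,\partial W\|=\phi(c)=\theta(\partial c)\leq 3n\,\|\partial W\|\ ,
$$
as claimed.

\begin{proof}[Proof of Corollary~\ref{app:cor}]
If $\|\mathrm{int}\,W\|_\lf$ is finite, then $\partial W$ is $\ell^1$-invisible, so $\|\partial W\|=0$. The first assertion then follows from Theorem~\ref{surj:thm}.

In case (1), the interior of $W$ has a complete metric of finite volume and bounded curvature. Its locally finite simplicial volume is therefore finite by Gromov's Main Inequality~\cite{Gro82} (see also~\cite{LS09}). By~\cite{BS73}, the boundary of $\wt W$ is homotopy equivalent to the rational Tits building, which is connected when the $\Q$-rank is at least two. Hence $\partial W$ is connected and $\pi_1(\partial W)\to\pi_1(W)$ is onto.

In case (2), finiteness is proved in~\cite{Mod26}. Being a smooth affine complex surface, $\calM_{0,5}$ is the interior of a compact $4$-manifold $W$ with handles of index at most $2$~\cite{AF59}. Dually, $W$ is obtained from a collar of $\partial W$ by attaching handles of index at least $2$. So again $\partial W$ is connected and $\pi_1$-surjective.
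\end{proof}

\section{Proof of Theorem~\ref{main:thm}}

Let $M$ and $N$ be as in the statement, and set
$$
Y=\partial(M\times N)=(\partial M\times N)\cup(M\times\partial N)\ .
$$
Every component of $\partial M\times N$ meets every component of $M\times\partial N$, so $Y$ is connected. If $(x,y)\in\partial M\times\partial N$, then $Y$ contains $M\times\{y\}$ and $\{x\}\times N$, so $Y$ is $\pi_1$-surjective in $M\times N$. Theorem~\ref{surj:thm} then gives
\begin{equation}\label{reduction:eq}
\frac{\|Y\|}{d+1}\ \leq\ \|M\times N,\partial(M\times N)\|\ \leq\ 3d\,\|Y\|\ ,
\end{equation}
and we are left to estimate $\|Y\|$.

If $c_M$ and $c_N$ are fundamental cycles of $M$ and $N$, then their shuffle product $c_M\times c_N$ is a fundamental cycle of $M\times N$. Hence
\begin{equation}\label{cycle:eq}
z=\partial c_M\times c_N+(-1)^m\,c_M\times\partial c_N
\end{equation}
is a fundamental cycle of $Y$.

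\subsection*{The upper bound}

\begin{prop}\label{upper:prop}
Suppose that $\partial N$ is $\ell^1$-invisible, and let $L$ be as in Lemma~\ref{small:lemma}. Then
$$\|Y\|\leq\binom{d-1}{n}\,L\,\|\partial M\|\ .$$
\end{prop}
\begin{proof}
Given $\varepsilon>0$, we first choose $c_M$ so that $\|\partial c_M\|_1\leq\|\partial M\|+\varepsilon$. We then choose $c_N$ so that $\|c_N\|_1\leq L+\varepsilon$ and $\|c_M\|_1\|\partial c_N\|_1\leq\varepsilon$. By~\eqref{cycle:eq},
$$
\|Y\|\leq\|z\|_1\leq\binom{d-1}{n}(\|\partial M\|+\varepsilon)(L+\varepsilon)+\binom{d-1}{m}\varepsilon\ .
$$
Letting $\varepsilon\to0$ we get the conclusion.
\end{proof}

Together with~\eqref{reduction:eq} and Lemma~\ref{small:lemma}, this proves part (1) of Theorem~\ref{main:thm} and the upper bound in part (2). From now on we assume that $\partial M$ is $\pi_1$-injective and $\partial N$ is amenable.

\subsection*{Cocycles on the factors}
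Set $\G=\pi_1(M)$ and $\Lambda=\pi_1(N)$, and fix $\varepsilon>0$. Let $\calA$ and $\calB$ be the sets of components of $\partial\wt M$ and $\partial\wt N$ respectively.

Let $C$ be a component of $\partial M$, and choose $a\in\calA$ lying over it. By $\pi_1$-injectivity, $a$ is the universal cover of $C$, and its stabilizer $\G_a\cong\pi_1(C)$ acts freely on $\wt M$. We apply~\eqref{dual:eq} to $C$, and Theorem~\ref{mapping:thm}(2) to the inclusion of $a$ into the $\G_a$-set $\wt M$. This gives a $\G_a$-invariant cocycle $\phi_a\in\ell^\infty(\wt M^{m})$, of degree $m-1$ and norm at most $1+\varepsilon$, such that the induced singular cocycle on $C$ takes the value $\|C\|$ on $[C]$.

Doing this for every $C$ and setting $\phi_{\gamma a}=\gamma\cdot\phi_a$, we obtain a $\G$-equivariant family $\{\phi_a\}_{a\in\calA}$. It induces a singular cocycle $\phi$ on $\partial M$ with
\begin{equation}\label{phi:eq}
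\phi(\partial c_M)=\|\partial M\|\ .
\end{equation}

Since $\Lambda$ acts freely on $\wt N$, there is an equivariant map $\beta\colon\wt N\to\calB$ sending each point of $\partial\wt N$ to the component containing it.

\begin{lemma}\label{psi:lemma}
There is an alternating $\Lambda$-invariant cocycle $\psi\in\ell^\infty(\calB^{n+1})$ of norm at most $1+\varepsilon$ such that $\beta^*\psi$ vanishes on $\partial N$ and
$$\beta^*\psi(c_N)=\|N,\partial N\|\ .$$
\end{lemma}
\begin{proof}
Let $\xi$ realize the maximum in~\eqref{dual:eq} for $N$. The stabilizers of the elements of $\calB$ are amenable. By Theorem~\ref{mapping:thm}(2), there is an alternating invariant cocycle $\psi$ of norm at most $1+\varepsilon$ such that $\beta^*\psi=\xi+\delta\eta$ for some $\eta\in C_b^{n-1}(N)$.

All the vertices of a simplex in $\partial\wt N$ have the same image under $\beta$, so $\beta^*\psi$ vanishes on $\partial N$. It follows that $\eta|_{\partial N}$ is a bounded cocycle. As $\|\partial N\|=0$, we get $\eta(\partial c_N)=0$, and thus $\beta^*\psi(c_N)=\xi(c_N)$.
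\end{proof}

\subsection*{The tree of pieces}
Let $\wt Y$ be the universal cover of $Y$, and let
$$q=(q_1,q_2)\colon\wt Y\to\partial(\wt M\times\wt N)$$
be a lift of the inclusion. It is a covering map, equivariant with respect to $\pi_1(Y)\to\G\times\Lambda$.

The components of the preimage of $\partial M\times\partial N$ in $\wt Y$ will be called \emph{walls}. The components of the preimages of $\partial M\times N$ and of $M\times\partial N$ will be called \emph{black} and \emph{white} pieces respectively. Distinct pieces of the same colour are disjoint, and every wall lies in exactly one piece of each colour. Walls are bicollared and $\wt Y$ is simply connected, so every wall separates. The graph $\calT$ having the pieces as vertices and the walls as edges is therefore a tree, on which $\pi_1(Y)$ acts preserving the colours.

A black piece $v$ covers $a(v)\times\wt N$ for some $a(v)\in\calA$. This space is simply connected, so the covering is a homeomorphism. We can thus label the edges at $v$ bijectively by the elements of $\calB$, giving the label $b$ to the wall that corresponds to $a(v)\times b$.

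We associate to every $y\in\wt Y$ a white vertex $\tau(y)$, as follows:
\begin{itemize}
\item if $y$ lies in a white piece, then $\tau(y)$ is that piece;
\item if $y$ lies in a black piece $v$, then $\tau(y)$ is the neighbour of $v$ along the edge labelled $\beta(q_2(y))$.
\end{itemize}
The two rules agree on the walls, and $\tau$ is equivariant. Finally, for a black vertex $v$ and any $y\in\wt Y$, we let $\beta_v(y)\in\calB$ be the label of the first edge of the geodesic from $v$ to $\tau(y)$. In particular, $\beta_v(y)=\beta(q_2(y))$ if $y\in v$.

\subsection*{The lower bound}

\begin{prop}\label{lower:prop}
We have $\|Y\|\geq\|\partial M\|\cdot\|N,\partial N\|$.
\end{prop}
\begin{proof}
For every black vertex $v$ define $\Phi_v\colon\wt Y^{d}\to\R$ by
$$
\Phi_v(y_0,\ldots,y_{d-1})=\phi_{a(v)}\big(q_1(y_0),\ldots,q_1(y_{m-1})\big)\cdot\psi\big(\beta_v(y_{m-1}),\ldots,\beta_v(y_{d-1})\big)\ .
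$$
This is the cup product of two cocycles, so it is a cocycle of degree $d-1$.

Suppose that $\Phi_v(y_0,\ldots,y_{d-1})\neq0$. Since $\psi$ is alternating and $n\geq2$, the labels $\beta_v(y_{m-1})$, $\beta_v(y_m)$ and $\beta_v(y_{m+1})$ are pairwise distinct. This forces $v$ to be the median of $\tau(y_{m-1})$, $\tau(y_m)$ and $\tau(y_{m+1})$ in $\calT$. Hence, on each tuple, at most one summand of
$$\Phi=\sum_{v\ \mathrm{black}}\Phi_v$$
is non-zero. Therefore $\Phi$ is a $\pi_1(Y)$-invariant cocycle of norm at most $(1+\varepsilon)^2$. By evaluating it on the vertices of lifted simplices, we regard it as a singular cocycle on $Y$.

Let us compute $\Phi$ on the cycle $z$ of~\eqref{cycle:eq}. A simplex in $M\times\partial N$ lifts to a white piece, on which $\tau$ is constant. So $\Phi$ vanishes on it, and $\Phi(c_M\times\partial c_N)=0$.

A simplex in $\partial M\times N$ lifts to a black piece $v$, and $\tau$ sends its vertices to neighbours of $v$. If $v'\neq v$ is another black vertex, then all these neighbours lie in the same component of $\calT\setminus\{v'\}$. Thus $\beta_{v'}$ is constant on the vertices of the simplex, and only $\Phi_v$ contributes. Since $\beta_v=\beta\circ q_2$ on $v$, the restriction of $\Phi$ to $\partial M\times N$ is the cross product $\phi\times\beta^*\psi$. This is a cocycle of the pair $(\partial M\times N,\partial M\times\partial N)$, and by~\eqref{phi:eq} and Lemma~\ref{psi:lemma} we obtain
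$$
|\Phi(z)|=|\phi(\partial c_M)|\cdot|\beta^*\psi(c_N)|=\|\partial M\|\cdot\|N,\partial N\|\ .
$$
On the other hand, $|\Phi(z)|\leq(1+\varepsilon)^2\|Y\|$. Since $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

By~\eqref{reduction:eq}, Proposition~\ref{lower:prop} gives the lower bound in part (2). The proof of Theorem~\ref{main:thm} is now complete.

\begin{rem}
The lower bound fails without $\pi_1$-injectivity. Let $M$ be a handlebody of genus at least two and let $N$ be the one-holed torus, so that $\|\partial M\|\cdot\|N,\partial N\|>0$. By van Kampen's Theorem, $\pi_1(Y)$ is the product of the free groups $\pi_1(M)$ and $\pi_1(N)$, whose fourth homology is trivial. Hence $\|Y\|=0$ by Theorem~\ref{mapping:thm}(2), and the relative simplicial volume of $M\times N$ vanishes by~\eqref{reduction:eq}.
\end{rem}

\begin{rem}
The inequalities~\eqref{reduction:eq} hold for every product of two compact connected manifolds with non-empty boundary. Thus the relative simplicial volume of $M\times N$ is zero exactly when $\|\partial(M\times N)\|=0$. We do not know whether this always happens when $\|\partial M\|=\|\partial N\|=0$ and neither boundary is $\ell^1$-invisible. We also stress that our upper bounds concern the relative simplicial volume only. They give no upper bound for the locally finite simplicial volume of the interior, as the example of $\calM_{0,5}$ shows.
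\end{rem}

\end{document}
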